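\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Regularity criteria in reversed mixed norms and Besov spaces]{Interior Regularity Criteria Without Pressure for the Navier--Stokes Equations in Reversed Mixed Norms and Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frac2p+\frac3q<2$. We prove that a suitable weak solution of the 3D Navier--Stokes equations is regular in $Q_{1/2}$ if its velocity is small in $L^p_xL^q_t(Q_1)$, where the time integral is taken first, or in $L^p_tB^{-3/q}_{\infty,\infty}(Q_1)$. The first criterion covers $L^{1+}_xL^\infty_t$ and $L^\infty_xL^{3/2+}_t$. The second strengthens the $L^p_tL^q_x$ criterion of Li, Wang and Zhou. Both follow from a linear Caccioppoli inequality that needs no smallness. Fast vortex rings show that the range of this inequality is optimal in the Besov scale, and in the reversed scale for $1<p\le q$.
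\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \dv u=0,
\end{equation}
for a velocity $u$ and a pressure $\pi$ in three space dimensions. The vorticity is $\omega=\curl u$. For $z=(x,t)$ we put $Q_r(z)=B_r(x)\times(t-r^2,t)$, and we omit the centre when it is the origin. The point $z$ is \emph{regular} if $u$ is bounded in some $Q_r(z)$.

The local theory of \eqref{NS} goes back to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}. It concerns the following class of solutions.

\begin{Definition}
A distributional solution $(u,\pi)$ of \eqref{NS} is a \emph{suitable weak solution} in $Q_1$ if $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_\rho)$ and $\pi\in L^{3/2}(Q_\rho)$ for every $\rho<1$, and if, in the sense of distributions,
\begin{equation}\label{LEI}
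\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\dv\big((|u|^2+2\pi)u\big)\le0 .
\end{equation}
\end{Definition}

Such a solution is regular at the origin if $\|u\|_{L^3(Q_1)}+\|\pi\|_{L^{3/2}(Q_1)}$ is small \cite{CKN,Lin}. After work of Guevara--Phuc \cite{GP}, this hypothesis was weakened by He--Wang--Zhou \cite{HWZ} and Dong--Wang \cite{DW} to
\[
\|u\|_{L^p_tL^q_x(Q_1)}+\|\pi\|_{L^1(Q_1)}\le\varepsilon,\qquad \tfrac2p+\tfrac3q<2 .
\]
Wolf \cite{Wolf} showed that the pressure can be left out when $p=q=3$. Chae--Wolf \cite{CW} treated $p=\infty$, $q>\frac32$, and Wang--Wu--Zhou \cite{WWZ} treated $p=q>\frac52$. Kwon \cite{Kwon} reached all $p,q>2$ with $\frac2p+\frac3q<2$. The starting point of this paper is the theorem of Li, Wang and Zhou \cite{LWZ}: the origin is regular if
\begin{equation}\label{LWZ}
\|u\|_{L^p_tL^q_x(Q_1)}\le\varepsilon(p,q),\qquad 1\le\tfrac2p+\tfrac3q<2,\quad p\ge2 .
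\end{equation}

The number $\frac2p+\frac3q$ has a simple heuristic meaning. A vortex of size $r$ lives for a time $r^2$. To enter the cylinder from outside before it dissipates, it needs a speed $r^{-2}$. Its norm in $L^p_tL^q_x$ is then $r^{2/p+3/q-2}$, because its lifetime is $r^2$ and its volume is $r^3$. But its track has volume $r^2$, and it passes a given point in time $r^3$. So the same power appears for the reversed norm
\[
\|u\|_{L^p_xL^q_t(Q_1)}=\big\|\,\|u(x,\cdot)\|_{L^q(-1,0)}\big\|_{L^p(B_1)} .
\]
It also appears if $L^q$ is replaced by the larger space $B^{-3/q}_{\infty,\infty}$, which only sees local means. \emph{Does \eqref{LWZ} remain true for these two norms?} We show that it does, with no restriction on $p$.

Let $H^{-k}(B)$ be the dual of $H^k_0(B)$, the latter normed by $\|\nabla^k\cdot\|_{L^2}$. Besov spaces on $B_1$ are defined by restriction from $\R^3$. Set
\[
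\E(\rho)=\esssup_{-\rho^2<t<0}\|\omega(t)\|_{H^{-1}(B_\rho)}^2+\int_{Q_\rho}|\omega|^2,\qquad
\|u\|_*=\int_{-1}^0\|u(t)\|_{H^{-2}(B_1)}\,dt .
\]
The quantity $\E$ is the local energy modulo potential flows, and $\|u\|_*\le C\|u\|_{L^1(Q_1)}$. Our main result is the following.

\begin{Theorem}\label{main}
Let $1\le p,q\le\infty$ and $\frac2p+\frac3q<2$, and let
\[
X=L^p_xL^q_t(Q_1)\qquad\text{or}\qquad X=L^p\big(-1,0;B^{-3/q}_{\infty,\infty}(B_1)\big).
\]
For every $M>0$ there are $C,\varepsilon>0$, depending only on $p,q,M$, such that every suitable weak solution in $Q_1$ with $\|u\|_X\le M$ satisfies
\begin{equation}\label{cacc}
\E(3/4)\le C\|u\|_*^2,
\end{equation}
and is regular at every point of $B_{1/2}\times(-\frac14,0]$ if $\|u\|_*\le\varepsilon$.

In particular, there is $\varepsilon_0(p,q)>0$ such that $\|u\|_X\le\varepsilon_0$ implies regularity at $(0,0)$.
\end{Theorem}

\begin{Remark}
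Since $L^q\subset B^{-3/q}_{\infty,\infty}$, the Besov case contains \eqref{LWZ}, and it also covers $1<p<2$. It allows $L^\infty_tB^{-s}_{\infty,\infty}$ for every $s<2$; compare \cite{SZ}, where $s=1$. In the reversed case, either of the conditions
\[
\int_{B_1}\esssup_t|u(x,t)|^{1+\delta}\,dx\le\varepsilon(\delta),\qquad
\esssup_x\int_{-1}^0|u(x,t)|^{\frac32+\delta}\,dt\le\varepsilon(\delta)
\]
implies regularity, for any $\delta>0$. For example, $|u|\le\varepsilon(\gamma)|x|^{-\gamma}$ suffices for every $\gamma<3$, whereas \eqref{LWZ} requires $\gamma<2$.
\end{Remark}

The reversed case is a consequence of a more general statement. It asks that the mean speed in a box $B_r\times(t-r^3,t)$ be less than $r^{-2}$ by a power of $r$, except on a spatial set of dimension less than one.

\begin{Theorem}\label{general}
Let $0<\eta\le\frac12$ and $M>0$, and let $(u,\pi)$ be a suitable weak solution in $Q_1$. Assume that there are a function $a(t)\ge\|u(t)\|_{L^1(B_1)}$ with $\|a\|_{L^{1+\eta}(-1,0)}\le M$ and a Borel measure $\nu$ with $\nu(\R^3)\le M$ such that
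\begin{equation}\label{H}
\fint_{t-r^3}^t\Big(\fint_{B_r(x)}|u(y,\tau)|\,dy-a(\tau)\Big)_+d\tau\le Mr^{-2+\eta}
\end{equation}
whenever $B_r(x)\times(t-r^3,t)\subset Q_1$ and $\nu(B_r(x))\le r^{1-\eta}$. Then \eqref{cacc} holds, and $u$ is regular at every point of $B_{1/2}\times(-\frac14,0]$ if $\|u\|_*\le\varepsilon$. The constants $C$ and $\varepsilon$ depend only on $\eta$ and $M$.
\end{Theorem}

The last theorem turns the vortex of the heuristic into an exact solution.

\begin{Theorem}\label{sharp}
There are Lipschitz suitable weak solutions $u_n$ in $Q_1$ such that $\|u_n\|_{L^1(Q_1)}\to0$ and $\E_{u_n}(1/2)\to\infty$, with the following properties.
\begin{itemize}
\item[(a)] In $L^p_tL^q_x(Q_1)$, and hence in $L^p_tB^{-3/q}_{\infty,\infty}$, the sequence is bounded if $\frac2p+\frac3q=2$ and tends to zero if $\frac2p+\frac3q>2$.
\item[(b)] The same holds in $L^p_xL^q_t(Q_1)$ provided $1<p\le q$.
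\end{itemize}
\end{Theorem}

\begin{Remark}
Thus, for the spaces in (a) and (b), the estimate \eqref{cacc} holds for all $M$ if and only if $\frac2p+\frac3q<2$. Theorem \ref{sharp} concerns this estimate and does not produce a singular solution. We do not prove optimality in the reversed scale for $p>q$, and we do not decide whether a small norm suffices when $\frac2p+\frac3q=2$.
\end{Remark}

\begin{Remark}
For \eqref{NS}, reversed norms were used in the scale-invariant range by Chen and Price \cite{CP}. The closest results to ours concern a passive scalar with a divergence-free drift in $L^p_xL^q_t$. X.~Zhang \cite{Zh} proved local boundedness when $\frac2p+\frac3q<2$ and $p\le q$. Albritton and Dong \cite{AD} showed that this is sharp up to the borderline, using drifts that carry a singularity inside before it dissipates. The choice of good spheres in Section 3 is the slicing device of these papers and of Bella--Sch\"affner \cite{BS}.

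Two points are specific to our setting. The pressure couples good spheres to bad ones, and slicing alone does not reach $p>q$. We handle both by applying the energy inequality in all boxes $B_r\times(t-r^3,t)$ at once. Removing the smooth part of $u$ by means of the vorticity is an idea of \cite{CLM,Kwon}; see also \cite{Wolf}. Following a mollified flow is an idea of Vasseur \cite{Va}.
\end{Remark}

Section 2 contains the energy inequality for a locally filtered velocity. In Section 3 we prove \eqref{cacc}. Theorems \ref{main} and \ref{general} are proved in Section 4, and Theorem \ref{sharp} in Section 5. Constants $C,c$ may depend on the exponents and on $M$, but not otherwise on the solution. The filter scales $r,s,s'$ below are integer powers of $2$, and sums over scales run over such numbers.

\section{Preliminaries: some technical lemmas}

\subsection{A local filter}
Fix a radial $\varphi\in C_c^\infty(B_1)$ with integral one, and let $\varphi_r=r^{-3}\varphi(\cdot/r)$. Put
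\[
\Gamma_r=\frac1{4\pi|x|}*(\delta_0-\varphi_r).
\]
Then $-\Delta\Gamma_r=\delta_0-\varphi_r$, and $\Gamma_r$ is supported in $B_r$ by Newton's theorem. Convolution with $\nabla^2\Gamma_r$ is a Calder\'on--Zygmund operator, uniformly in $r$. The difference $\Gamma_r-\Gamma_{r/2}$ equals $r^{-1}\Gamma(\cdot/r)$ for a fixed $\Gamma\in C_c^\infty(B_1)$. Define
\begin{gather*}
U_r=\varphi_r*u,\qquad \Omega_r=\varphi_r*\omega,\qquad v_r=u-U_r=\Gamma_r*\curl\omega,\\
P_r=\partial_i\partial_j\Gamma_r*(v_{r,i}v_{r,j}),\qquad
h_r(x,t)=r^{-3}\|\omega(t)\|^2_{H^{-1}(B_r(x))}.
\end{gather*}
Since $\omega=\curl v_r+\Omega_r$, on any ball $B$ of radius $R$ we have
\begin{equation}\label{back}
\|\omega\|_{H^{-1}(B)}^2\le C\int_B\big(|v_r|^2+R^2|\Omega_r|^2\big),\qquad
\int_B|\omega|^2\le C\int_B\big(|\nabla v_r|^2+|\Omega_r|^2\big).
\end{equation}

\begin{Lemma}\label{filter}
The following hold for almost every time, as long as the balls involved lie in $B_1$.
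\begin{itemize}
\item[(i)] $\|v_r\|_{L^2(B_R(x))}\le C\|\omega\|_{H^{-1}(B_{R+r}(x))}$ and $\|\nabla v_r\|_{L^2(B_R(x))}\le C\|\omega\|_{L^2(B_{R+r}(x))}$.
\item[(ii)] $r^m|\nabla^m(U_{r/2}-U_r)|+r^{m+1}|\nabla^m\Omega_r|\le C_mh_r^{1/2}$ for $m\ge0$.
\item[(iii)] Let $B$ be a ball and $m_R=\min\{\|\omega\|^2_{H^{-1}(B)},R^2\|\omega\|_{L^2(B)}^2\}$. If $B_r(x)\subset B$ for all $x\in A$, then $\int_Ah_r\le Cm_r$. If the balls $B_R(x_i)\subset B$ have bounded overlap, then $\sum_i\|\omega\|^2_{H^{-1}(B_R(x_i))}\le Cm_R$.
\item[(iv)] For $\kappa>0$ we have $|v_r|^2+|P_r|\le C_\kappa\sum_{s\le2r}(r/s)^\kappa h_s$ almost everywhere.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows by duality from the $L^2$ bound for $\nabla^2\Gamma_r*$ and the support of $\Gamma_r$. For (ii), test $\omega$ against the smooth kernels, noting that $U_{r/2}-U_r=(\Gamma_r-\Gamma_{r/2})*\curl\omega$.

For (iii), write $\omega=\dv g$ in $B$ with $\|g\|_{L^2(B)}=\|\omega\|_{H^{-1}(B)}$. On a ball $B'\subset B$ of radius $R$, the norm $\|\omega\|_{H^{-1}(B')}$ is at most $\|g\|_{L^2(B')}$ and at most $CR\|\omega\|_{L^2(B')}$. Now integrate or sum.

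In (iv), the bound for $|v_r|^2$ follows from $v_r=\sum_{s\le r}(U_{s/2}-U_s)$, from (ii) and from the Cauchy--Schwarz inequality. Next, in $L^{3/2}_{\rm loc}$,
\[
P_r=\sum_{s\le r}P^s,\qquad P^s=\partial_i\partial_j(\Gamma_s-\Gamma_{s/2})*(v_{r,i}v_{r,j}).
\]
As $\dv v_r=0$, the function $P^s$ is unchanged when a constant vector $c$ is subtracted from $v_r$. Hence $|P^s(x)|\le C\fint_{B_s(x)}|v_r-c|^2$. Write $v_r=v_s+\sum_{s<s'\le r}(U_{s'/2}-U_{s'})$, and let $c$ be the value of the last sum at $x$. By (i) and (ii),
\[
|P^s(x)|\le C\Big(\sum_{s\le s'\le r}\frac s{s'}\,h_{2s'}(x)^{1/2}\Big)^2\le C\sum_{s\le s'\le r}\frac s{s'}\,h_{2s'}(x).
\]
Summing in $s$ gives $|P_r|\le C\sum_{s\le2r}h_s$.
\end{proof}

\subsection{The filtered energy inequality}
In this subsection $(u,\pi)$ is a suitable weak solution in $Q_1$. We drop the index $r$ and write $S=\varphi_r*$.

\begin{Lemma}\label{energy}
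In $B_{1-2r}\times(-1,0)$ we have
\begin{equation}\label{LEIv}
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\dv(|v|^2u+2Pv)\le2v\cdot\big(S\dv(v\otimes v)+f\big),
\end{equation}
where $f$ has the following property. For almost every $t$, every ball $B_{R+2r}(x_0)\Subset B_1$ and every $c\in\R^3$, put
\[
\beta=\sup_{B_{R+r}(x_0)}\big(|U-c|+r|\nabla U|\big),\qquad e=\|\omega\|^2_{H^{-1}(B_{R+2r}(x_0))}.
\]
Then $\|f\|_{L^2(B_R(x_0))}\le Cr^{-1}\beta e^{1/2}$. Moreover, with $c=0$,
\begin{equation}\label{low}
\Big|\frac d{dt}\int_{B_R(x_0)}r^2|\Omega|^2\Big|\le C(r^{-2}+r^{-1}\beta)\,e .
\end{equation}
\end{Lemma}

\begin{proof}
Let $N=u\cdot\nabla u$ and $\LL=-S+\nabla\dv\Gamma_r*$. The operator $\LL$ is bounded on $L^2$, its kernel is supported in $B_r$, and $1+\LL$ annihilates gradients. Since $-\Delta\pi=\dv N$, we have $\pi-S\pi=\Gamma_r*\dv N$. Mollifying \eqref{NS} therefore gives $\partial_tU-\Delta U+\nabla\pi=\LL N$, and so
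\[
\partial_tv-\Delta v+u\cdot\nabla v=-v\cdot\nabla U-U\cdot\nabla U-\LL N .
\]
Put $W=U-c$. We use the identities
\begin{gather*}
N=v\cdot\nabla v+W\cdot\nabla v+v\cdot\nabla W+W\cdot\nabla W+c\cdot\nabla u,\qquad \LL(c\cdot\nabla u)=-c\cdot\nabla U,\\
W\cdot\nabla W=\Omega\times W+\tfrac12\nabla|W|^2,\qquad \dv(W\cdot\nabla v)=\dv(v\cdot\nabla W).
\end{gather*}
They give $\partial_tv-\Delta v+u\cdot\nabla v+\nabla P=S\dv(v\otimes v)+f$, with
\[
f=-v\cdot\nabla U-(1+\LL)(\Omega\times W)+S\dv(W\otimes v+v\otimes W)-2\nabla\dv\Gamma_r*(v\cdot\nabla U).
\]
In particular $f$ does not depend on $c$. On $B_{R+r}(x_0)$ the $L^2$ norms of $v$ and $r\Omega$ are at most $Ce^{1/2}$, by Lemma \ref{filter}. This proves the bound for $f$.

Locally, every $x$-derivative of $U$ lies in $L^\infty_{t,x}$, and every $x$-derivative of $\partial_tU$ lies in $L^{3/2}_tL^\infty_x$. So $U$ times a cut-off is an admissible test function in \eqref{NS}, and $u\cdot U$ and $|U|^2$ obey exact balance laws. Since $|v|^2=|u|^2-2u\cdot U+|U|^2$, the energy balance of $v$ has the same defect as that of $u$. Thus \eqref{LEI} gives \eqref{LEIv}.

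Finally,
\[
\partial_t\Omega=\Delta\Omega-\curl S\big[\dv(v\otimes v+U\otimes v+v\otimes U)+\Omega\times U\big].
\]
By Lemma \ref{filter}(i),(ii), on $B_R(x_0)$ we obtain
\[
|\partial_t\Omega|\le C(r^{-3}+r^{-2}\beta)h_{2r}^{1/2}+Cr^{-2}h_{2r},\qquad |\Omega|\le Cr^{-1}\min\{h_{2r}^{1/2},\beta\}.
\]
Multiplying these bounds and using Lemma \ref{filter}(iii) gives \eqref{low}.
\end{proof}

Consider concentric balls $B=B_R(x_0)$, $B''=B_{R+\delta/2}(x_0)$ and $B'=B_{R+\delta}(x_0)\Subset B_1$. We call a Lipschitz function $0\le\phi\le1$ \emph{admissible} if it is radial about $x_0$, equals $1$ on $B$, vanishes outside $B_{R+\delta/4}(x_0)$, and satisfies $|\nabla\phi|\le8/\delta$.

\begin{Lemma}\label{twoballs}
Let $2r\le R$, $16r\le\delta$ and $\kappa>0$, and let $\phi$ be admissible. Let $J=(t_1,t_2)$ and $J'=(t_1-T,t_2)\subset(-1,0)$, and put $e(t)=\|\omega(t)\|^2_{H^{-1}(B')}$. Then
\begin{equation}\label{two}
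\esssup_J\|\omega\|^2_{H^{-1}(B)}+\int_J\!\int_B|\omega|^2\le C\frac{R^2}{r^2}\int_{J'}\Big[\Big(\frac1T+\frac1{r^2}+\frac\beta r\Big)e+\frac{\mathcal F}r\Big]dt
\end{equation}
with either of the choices
\begin{align*}
{\rm(A)}\quad&\beta=\sup_{B''}(|U|+r|\nabla U|),&&\mathcal F=\int_{B''}|v|^3,\\
{\rm(B)}\quad&\beta=r^{-3}\|u\|_{L^1(B')},&&\mathcal F=\sum_{s\le2r}(r/s)^\kappa\int_{\{\nabla\phi\ne0\}}|u|\,h_s .
\end{align*}
\end{Lemma}

\begin{proof}
The function $\beta$ in (A) is at most a constant times the one in (B). Let $\chi=\phi^2$, and let $\tau(t)$ increase linearly from $0$ to $1$ on $(t_1-T,t_1)$ and equal $1$ afterwards. Test \eqref{LEIv} with $\tau\chi$, and use
\[
\big|\nabla|v|^2\cdot\nabla\chi\big|\le\chi|\nabla v|^2+4|v|^2|\nabla\phi|^2 .
\]
Multiply \eqref{low} by $\tau$ and integrate in time. By \eqref{back}, it then remains to bound
\[
I_1=\int(|v|^2u+2Pv)\cdot\nabla\chi,\qquad I_2=\int\chi\,v\cdot S\dv(v\otimes v)
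\]
by $Cr^{-1}(\beta e+\mathcal F)$. In case (A) this follows from $u=v+U$, H\"older's inequality and the Calder\'on--Zygmund estimate for $P$.

In case (B) we have $|I_2|\le Cr^{-4}\|v\|_{L^1(B'')}\|v\|^2_{L^2(B'')}\le Cr^{-1}\beta e$. We also have
\[
I_1=\int(|v|^2+2P)\,u\cdot\nabla\chi-2\int v_iv_j\,\partial_i\partial_j\Gamma_r*(U\cdot\nabla\chi).
\]
The first integral is at most $Cr^{-1}\mathcal F$, by Lemma \ref{filter}(iv). The second integrand is supported in $B''$, so it suffices to prove
\begin{equation}\label{radial}
|\nabla^2\Gamma_r*(U\cdot\nabla\chi)|\le C\beta/r .
\end{equation}
The commutator of $\nabla^2\Gamma_r*$ with $U$ has a kernel bounded by $Cr^{-1}\beta|x-y|^{-2}1_{|x-y|<r}$. As $|\nabla\chi|\le1/r$, its contribution is at most $C\beta/r$. What is left is $U\cdot\nabla\nabla^2\psi$, where $\psi=\Gamma_r*\chi$.

The function $\psi$ depends only on $\varrho=|x-x_0|$ and is constant for $\varrho\le r$. From $\nabla\psi=\Gamma_r*\nabla\chi$ we get $|\psi'|\le Cr$ and $|\psi''|\le C$. Moreover $\psi''+2\psi'/\varrho=S\chi-\chi$ has Lipschitz constant at most $2/r$. Hence $|\psi'''|\le C/r$, and
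\[
|\nabla^3\psi|\le C\big(|\psi'''|+|\psi''|/\varrho+|\psi'|/\varrho^2\big)\le C/r .
\]
This proves \eqref{radial}.
\end{proof}

\section{Caccioppoli's inequality}

\begin{Proposition}\label{prop}
The estimate \eqref{cacc} holds in the Besov case of Theorem \ref{main}, and under the hypotheses of Theorem \ref{general}.
\end{Proposition}

We begin with a reduction common to both cases. Let $\frac34\le\varrho<\rho\le\frac78$ and $\delta=\rho-\varrho$. Write $e(t)=\|\omega(t)\|^2_{H^{-1}(B_\rho)}$ and $I=\int_{-\rho^2}^0e\,dt$, so that $I\le\E(\rho)$. It is enough to find $\gamma\in(0,1)$ and $N$ such that
\begin{equation}\label{goal}
\E(\varrho)\le\tfrac14\E(\rho)+C\delta^{-N}\E(\rho)^{1-\gamma}I^\gamma .
\end{equation}
Indeed, interpolation between $L^2(B_\rho)$ and $H^{-3}(B_\rho)$ gives $e^{3/4}\le C\|\omega\|_{L^2(B_\rho)}\|u\|^{1/2}_{H^{-2}(B_1)}$. By the Cauchy--Schwarz inequality, $I\le C\E(\rho)^{3/4}\|u\|_*^{1/2}$. Then \eqref{goal} and Young's inequality give
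\[
\E(\varrho)\le\tfrac12\E(\rho)+C(\rho-\varrho)^{-N'}\|u\|_*^2 .
\]
Since $\E(7/8)<\infty$, the standard iteration lemma \cite[Lemma V.3.1]{Gi} yields \eqref{cacc}.

In both cases we shall apply Lemma \ref{twoballs} with
\begin{equation}\label{top}
x_0=0,\quad R=\varrho,\quad J=(-\varrho^2,0),\quad T=\delta/4,\quad \delta/32<r\le\delta/16 .
\end{equation}
Then $J'\subset(-(\varrho+\delta/4)^2,0)$. We also record that, for $g\in L^{1+\eta}(-1,0)$ and $\gamma=\frac\eta{1+\eta}$, H\"older's inequality gives
\begin{equation}\label{lower}
\int_{-\rho^2}^0|g|\,e\,dt\le\|g\|_{L^{1+\eta}}\,\E(\rho)^{1-\gamma}I^\gamma .
\end{equation}

\subsection{Proof of Proposition \ref{prop}: the Besov case}
We may assume $q<\infty$, so that $\mu=3/q$ satisfies $0<\mu<2-\frac2p$. Let $g(t)=\|u(t)\|_{B^{-\mu}_{\infty,\infty}(B_1)}$ and $d(t)=\|\omega(t)\|^2_{L^2(B_\rho)}$. For $s\le r$ we have $|U_s|+s|\nabla U_s|\le Cs^{-\mu}g$ on $B''$. By Lemma \ref{filter}(ii),(iii),
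\[
\|v_r\|_{L^3(B'')}\le\sum_{s\le r}\|U_{s/2}-U_s\|_{L^3(B'')}\le C\sum_s\big(s^{-\mu}g\min\{e,s^2d\}\big)^{1/3}\le C\big(g\,e^{1-\frac\mu2}d^{\frac\mu2}\big)^{1/3}.
\]
With $\gamma=1-\frac1p-\frac\mu2>0$, H\"older's inequality gives
\[
\int_{J'}\!\int_{B''}|v_r|^3\le CM\,\E(\rho)^{1-\gamma}I^\gamma .
\]
Now apply Lemma \ref{twoballs}(A) with \eqref{top} and any admissible $\phi$. Since $\beta\le Cr^{-2}g$ and $p>1$, the remaining terms are controlled by \eqref{lower}. This gives \eqref{goal}, after decreasing $\gamma$ if necessary. \qed

\subsection{Proof of Proposition \ref{prop}: the case of condition (\ref{H})}
Fix an integer $K\ge2+5/\eta$ and take $\kappa=\eta/4$. Define the good set and the flux at scale $s$ by
\[
G_s=\{y:\nu(B_{Ks}(y))\le s^{1-\eta}\},\qquad F_s(\rho)=\int_{-\rho^2}^0\int_{B_\rho\cap G_s}|u|\,h_s .
\]

\step{Step I: Cut-off functions supported on good spheres.}
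There is $c_0=c_0(\eta)>0$ with the following property. For any $x_0,R,\delta$ and any scale $s_1$ such that
\begin{equation}\label{room}
s_1^\eta\,\nu\big(B_{R+\delta/4+Ks_1}(x_0)\big)\le c_0\delta,
\end{equation}
there is an admissible $\phi$ with $\{\nabla\phi\ne0\}\subset\bigcap_{s\le s_1}G_s$, up to a null set.

To see this, let $m$ be the mass appearing in \eqref{room}. For $s\le s_1$ take a maximal $2Ks$-separated subset of $B_{R+\delta/4}(x_0)\setminus G_s$. The balls of radius $Ks$ about its points are disjoint, so there are at most $ms^{\eta-1}$ of them. Hence the distances from $x_0$ to the points of $B_{R+\delta/4}(x_0)\setminus G_s$ lie in finitely many intervals of total length at most $4Kms^\eta$.

Remove all these intervals, for all $s\le s_1$, from $(R,R+\delta/4)$. If $c_0$ is small, the remaining set $\Sigma$ has measure at least $\delta/8$. Take $\phi(y)=|\Sigma\cap(|y-x_0|,\infty)|/|\Sigma|$.

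\step{Step II: The energy in a good box.}
Let $s$ be small, $x_0\in G_s\cap B_{7/8}$ and $-(7/8)^2<t_0\le0$. For $1\le k\le K$ put
\[
J_k=(t_0-ks^3,t_0),\qquad e_k(t)=\|\omega(t)\|^2_{H^{-1}(B_{ks}(x_0))},\qquad m_k=\esssup_{J_k}e_k .
\]
Let $\sigma(t)=s^{-3}\|u(t)\|_{L^1(B_{Ks}(x_0))}$. Condition \eqref{H} applies with radius $Ks$ and gives
\begin{equation}\label{sigma}
\sigma\le Ca+\tilde\sigma\quad\text{on }J_K,\qquad \tilde\sigma\ge0,\qquad\int_{J_K}\tilde\sigma\,dt\le Cs^{1+\eta}.
\end{equation}

Fix a power of two $\theta\le1/(16K)$ with $(2\theta)^\eta\le c_0$. For $2\le k<K$ take $R=ks$, $\delta=s$, $r=\theta s$ and $s_1=2r$. The ball in \eqref{room} lies in $B_{Ks}(x_0)$, and $x_0\in G_s$, so \eqref{room} holds. Apply Lemma \ref{twoballs}(B) with the cut-off from Step I, with $J=J_k$ and with $T=s^3$. Since $\beta\le C\sigma$, \eqref{sigma} gives
\[
m_k\le CA+Cs^\eta m_{k+1},
\]
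where
\[
A=\int_{J_K}(s^{-3}+s^{-1}a)\,e_K\,dt+s^{-1}\sum_{s'\le s/2}(s/s')^{\kappa}\int_{J_K}\int_{B_{Ks}(x_0)\cap G_{s'}}|u|\,h_{s'} .
\]
Iterating in $k$ and using $(K-2)\eta\ge5$, we get $m_2\le CA+Cs^5m_K$.

For $y\in B_s(x_0)$ we have $h_s(y)\le s^{-3}e_2$. A second use of \eqref{sigma} therefore yields
\begin{equation}\label{box}
\int_{J_1}\int_{B_s(x_0)}|u|\,h_s\le\int_{J_1}\sigma e_2\,dt\le C\int_{J_1}a\,e_K\,dt+Cs^{1+\eta}A+Cs^{6+\eta}m_K .
\end{equation}

\step{Step III: Decay of the flux.}
Let $\frac12\le\rho_1\le\frac78-Ks$ and $\rho_2=\rho_1+Ks$. Let $x_0$ run through a maximal $s$-separated subset of $G_s\cap B_{\rho_1}$, and let $t_0$ run through the multiples of $s^3$ in $(-\rho_1^2,0]$. The boxes $B_s(x_0)\times J_1$ cover the domain of integration of $F_s(\rho_1)$, up to a null set, and there are at most $Cs^{-6}$ of them. The larger boxes $B_{Ks}(x_0)\times J_K$ lie in $Q_{\rho_2}$ and have bounded overlap.

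Put $d(t)=\|\omega(t)\|^2_{L^2(B_{\rho_2})}$. By Lemma \ref{filter}(iii), the terms of \eqref{box} that contain $e_K$ add up to at most
\[
C\int_{-\rho_2^2}^0(s^{-2+\eta}+a)\min\{\E(\rho_2),s^2d\}\,dt\le Cs^\eta\E(\rho_2).
\]
Here we used the bound $s^2d$ for the term $s^{-2+\eta}$ and on $\{a\le1/s\}$. On the remaining set we used $\int_{\{a>1/s\}}a\le M^{1+\eta}s^\eta$. Since $m_K\le\E(\rho_2)$, summing \eqref{box} gives
\begin{equation}\label{rec}
F_s(\rho_1)\le Cs^\eta\E(\rho_1+Ks)+Cs^\eta\sum_{s'\le s/2}(s/s')^{\eta/4}F_{s'}(\rho_1+Ks).
\end{equation}

We also have $\sigma\le Cs^{-3/2}\|u\|_{L^2(B_{7/8})}$. Summing the first inequality in \eqref{box} therefore gives $F_s(\rho_1)\le C(u)s^{1/2}$, with a finite constant that depends on $u$. So for $\frac34\le\rho\le\frac78$ and small $s_0$ the number
\[
\Phi=\sup_{s\le s_0}s^{-\eta/2}F_s(\rho-2Ks)
\]
is finite. Use \eqref{rec} with $\rho_1=\rho-2Ks$, and note that $\rho-Ks\le\rho-2Ks'$ when $s'\le s/2$. We obtain $\Phi\le C\E(\rho)+Cs_0^\eta\Phi$. For a suitable $s_0=s_0(\eta,M)$ it follows that
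\begin{equation}\label{flux}
F_s(\rho-2Ks)\le Cs^{\eta/2}\E(\rho)\qquad\text{for all }s\le s_0 .
\end{equation}

\step{Step IV: Conclusion.}
Return to the choice \eqref{top}. Let $s_1$ be the largest power of two below $c_1\delta^{12/\eta}$, where $c_1=c_1(\eta,M)$ is small. Then \eqref{room} holds, $s_1\le s_0$, and $2Ks_1\le\delta/2$. Apply Lemma \ref{twoballs}(B) with the cut-off from Step I.

By \eqref{flux}, the scales $s\le s_1$ contribute to the right side of \eqref{two} at most
\[
C\delta^{-3}\sum_{s\le s_1}s^{-\eta/4}F_s(\varrho+\delta/4)\le C\delta^{-3}s_1^{\eta/4}\E(\rho)\le\tfrac14\E(\rho).
\]
For $s_1<s\le2r$ we use $\int_{\{\nabla\phi\ne0\}}|u|h_s\le s^{-3}a\,e$. We also have $\beta\le r^{-3}a$. Thus
\[
\E(\varrho)\le\tfrac14\E(\rho)+C\delta^{-N}\int_{-\rho^2}^0(1+a)\,e\,dt
\]
for some $N=N(\eta)$. Together with \eqref{lower}, this is \eqref{goal}. \qed

\section{Proof of Theorems \ref{main} and \ref{general}}

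We use the vorticity criterion of Tian--Xin \cite{TX}, in the form of \cite[Theorem 1.1(iii)]{GKT}. It states that a suitable weak solution is regular at $z$ if $\limsup_{r\to0}r^{-1}\int_{Q_r(z)}|\omega|^2$ is smaller than an absolute constant. Only the backward cylinders $Q_r(z)$ are involved.

\begin{Proposition}\label{reg}
There is an absolute $\varepsilon_1>0$ such that a suitable weak solution in $Q_1$ with $\E(3/4)+\|u\|_*\le\varepsilon_1$ is regular at every $z_0=(x_0,t_0)\in B_{1/2}\times(-\frac14,0]$.
\end{Proposition}

\begin{proof}
\step{Step I: Moving cylinders.}
Let $r_n=\theta^n/32$, where $\theta\le\frac14$ is a power of two to be chosen. On $B_{3/4}$ we have $|U_{r_0}|+|\nabla U_{r_0}|\le C\alpha(t)$, with $\alpha=\|u\|_{H^{-2}(B_1)}$. So if $\varepsilon_1$ is small, the problem
\[
\bar x'(t)=U_{r_0}(\bar x(t),t),\qquad \bar x(t_0)=x_0
\]
has a solution on $[t_0-r_0^2,t_0]$ with $|\bar x-x_0|\le\frac18$. This solution is Lipschitz, because $u\in L^\infty_tL^2_x(Q_{7/8})$. Put $J_n=(t_0-r_n^2,t_0)$, $B^n(t)=B_{4r_n}(\bar x(t))$ and
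\[
Y_n=\frac1{r_n}\Big(\esssup_{J_n}\|\omega\|^2_{H^{-1}(B^n(t))}+\int_{J_n}\!\int_{B^n(t)}|\omega|^2\Big),\qquad Y_n^*=\max_{j\le n}Y_j .
\]
Then $Y_0\le C\varepsilon_1$. Let
\[
\beta_n(t)=\sup_{B_{3r_n}(\bar x(t))}\big(|U_{r_n}-\bar x'(t)|+r_n|\nabla U_{r_n}|\big).
\]
Write $U_{r_n}=U_{r_0}+\sum_{r_n<s\le r_0}(U_{s/2}-U_s)$. For $t\in J_n$ and $r_n<s\le r_0$ we have $h_s\le\theta^{-1}s^{-2}Y_n^*$ on $B_{3r_n}(\bar x(t))$. Lemma \ref{filter}(ii) then gives $\beta_n\le Cr_n\alpha+C_\theta r_n^{-1}(Y_n^*)^{1/2}$. Therefore
\begin{equation}\label{drift}
\frac1{r_n}\int_{J_n}\beta_n\,dt\le C\varepsilon_1+C_\theta(Y_n^*)^{1/2}.
\end{equation}

\step{Step II: The decay estimate.}
Let $r=r_n$ and $v=v_r$. Take a cut-off $\zeta(y,\tau)$ that equals $1$ on $B_1\times(-\frac12,0]$ and is supported in $B_2\times(-1,1)$. As in \cite{CKN}, set
\[
\Psi(y,\tau)=\zeta(y,\tau)\,(\theta^2-\tau)^{-3/2}\exp\Big(-\frac{|y|^2}{4(\theta^2-\tau)}\Big),\qquad\tau\le0 .
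\]
Then $|\partial_\tau\Psi+\Delta\Psi|\le C$ and $\Psi+|\nabla\Psi|\le C\theta^{-4}$. On $B_{4\theta}\times(-\theta^2,0)$ we have $\Psi\ge c\theta^{-3}$.

Test \eqref{LEIv} with $\Psi\big((x-\bar x(t))/r,(t-t_0)/r^2\big)$, and estimate $f$ with $c=\bar x'(t)$. In the transport term the motion of the centre replaces $u$ by $v+(U_r-\bar x')$. By Lemma \ref{filter}(i) and the Sobolev inequality, $\int_{J_n}\int_{B_{3r}(\bar x)}|v|^3\le Cr^2Y_n^{3/2}$. Using the Calder\'on--Zygmund estimate for $P$, we obtain
\[
\theta^{-3}\Big(\esssup_{J_{n+1}}\int_{B^{n+1}(t)}|v|^2+\int_{J_{n+1}}\!\int_{B^{n+1}(t)}|\nabla v|^2\Big)
\le CrY_n+C\theta^{-4}\Big(\frac1r\int_{J_n}\beta_n\,dt+Y_n^{1/2}\Big)rY_n .
\]
Also $|\Omega_r|^2\le Cr^{-4}Y_n$ on $B^{n+1}(t)$, by Lemma \ref{filter}(ii). With \eqref{back} and \eqref{drift} we arrive at
\[
Y_{n+1}\le\Big(C\theta^2+C_\theta\big(\varepsilon_1+(Y_n^*)^{1/2}\big)\Big)Y_n .
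\]

\step{Step III: Iteration.}
Fix $\theta$ with $C\theta^2\le\frac14$, and then take $\varepsilon_1$ small. By induction, $Y_n\le2^{-n}Y_0$. Since $\bar x$ is Lipschitz, $B_{r_n}(x_0)\subset B^n(t)$ for all $t\in J_n$ once $n$ is large. Hence $r^{-1}\int_{Q_r(z_0)}|\omega|^2\to0$ as $r\to0$, and $z_0$ is regular.
\end{proof}

Propositions \ref{prop} and \ref{reg} prove Theorem \ref{general} and the Besov case of Theorem \ref{main}.

Now let $X=L^p_xL^q_t(Q_1)$. We may assume $p<\infty$, and we note that $q>\frac32$. Put
\[
b(x)=\|u(x,\cdot)\|_{L^q(-1,0)},\qquad d\nu=1_{B_1}b^p\,dx,\qquad a(t)=\|u(t)\|_{L^1(B_1)} .
\]
Then $\nu(\R^3)\le M^p$, and Minkowski's inequality gives $\|a\|_{L^q}\le CM$. Choose $0<\eta\le\frac12$ with $2\eta\le2-\frac2p-\frac3q$. If $\nu(B_r(x))\le r^{1-\eta}$, then
\[
\fint_{t-r^3}^t\fint_{B_r(x)}|u|\le r^{-\frac3q}\Big(\fint_{B_r(x)}b^p\Big)^{1/p}\le Cr^{-\frac3q-\frac{2+\eta}p}\le Cr^{-2+\eta}.
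\]
So Theorem \ref{general} applies.

For both spaces $\|u\|_*\le C\|u\|_X$. The last assertion of Theorem \ref{main} thus follows from the case $M=1$. \qed

\section{Proof of Theorem \ref{sharp}}

\step{Step I: A vortex ring with small viscosity.}
Let $(\varrho,z)$ be the radial and axial coordinates, and let $x^\perp=(-x_2,x_1,0)$. Fix an axisymmetric $\xi_0\in C_c^\infty(B_1)$ with $\xi_0\ge0$ and $\xi_0\not\equiv0$. For $0<\lambda<1$, let $w$ be the global smooth axisymmetric solution without swirl, on $\R^3$ and with viscosity $\lambda$, whose initial vorticity is $\xi_0x^\perp$. Then $\curl w=\xi x^\perp$, where
\[
\partial_t\xi+w\cdot\nabla\xi=\lambda\big(\Delta+\tfrac2\varrho\partial_\varrho\big)\xi .
\]
We use the following facts from Feng--\v Sver\'ak \cite{FS}. The function $\xi$ is nonnegative, its $L^1$ and $L^\infty$ norms do not increase, and $\int\varrho^2\xi\,dx$ is conserved. Moreover
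\[
\|w\|_{\infty}\le C\|\varrho^2\xi\|_{1}^{1/4}\|\xi\|_{1}^{1/4}\|\xi\|_{\infty}^{1/2}.
\]
All constants below are independent of $\lambda$.

These facts give $\|\curl w\|_m\le C$ for $1\le m\le2$. For $1<q<2$, the velocity of a circular filament of radius $\varrho$ and unit circulation has $L^q$ norm $C_q\varrho^{3/q-1}$. By Minkowski's inequality, $\|w\|_q\le C\int\varrho^{3/q-1}\xi\,dx\le C$. Therefore
\begin{equation}\label{Lq}
\|w(t)\|_{q}\le C_q\qquad(1<q\le\infty,\ t\ge0).
\end{equation}
The energy equality gives $\|w(t)\|_2^2\ge\frac12\|w(0)\|_2^2$ for $t\le T:=c_2/\lambda$, with a fixed $c_2>0$.

Let $1<p<\infty$ and $m=\min\{p,2\}$. Since $\|\curl w\times w\|_m\le C$, maximal regularity for the heat equation gives $\|\partial_tw\|_{L^m(\R^3\times(0,T))}\le CT^{1/m}$. Integrate the inequality
\[
\sup_{t\le T}|w|^p\le|w(0)|^p+p\int_0^T|w|^{p-1}|\partial_tw|\,dt
\]
in $x$, and use \eqref{Lq} with the exponent $(p-1)\frac m{m-1}\ge p$. This gives $\|w\|_{L^p_xL^\infty_t}\le CT^{1/p}$. Interpolating with \eqref{Lq}, we obtain
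\begin{equation}\label{rev}
\|w\|_{L^p_xL^q_t(\R^3\times(0,T))}\le CT^{1/p}\qquad(1<p<\infty,\ p\le q\le\infty).
\end{equation}

\step{Step II: The ring stays concentrated.}
Regard $\xi$ as a function on $\R^4\times\R$ that is radial in the first variable. Its total mass is a constant multiple of $\int\varrho^2\xi\,dx$. Let $\Phi\ge0$ be its Newtonian potential in $\R^5$. Then
\[
w=\curl(\Phi x^\perp),\qquad \|w\|_2^2=\int\varrho^2\Phi\,\xi\,dx,\qquad w_z(0,z)=2\Phi(0,z).
\]
Hence $\sup\Phi(\cdot,t)\ge c$ for $t\le T$.

In the potential, distances below $\epsilon$ contribute at most $C\epsilon^2$, and distances above $1/\epsilon$ contribute at most $C\epsilon^3$. So some ball in $\R^5$ of fixed radius carries mass at least $c$. Every rotation of this ball about the axis carries the same mass, so it lies within a bounded distance of the axis. Thus there is a constant $R_0$, and for each $t\le T$ there is a number $Z(t)$, such that
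\begin{equation}\label{conc}
\int_{B_{R_0}(Z(t)e_3)}\varrho^2\xi\,dx\ge c,\qquad w_z(0,z,t)\ge c\quad\text{for }|z-Z(t)|\le1 .
\end{equation}

\step{Step III: The ring travels a distance of order $T$.}
We localize the monotonicity formula for the vertical moment of vorticity; see Choi--Jeong \cite{CJ} and Egamberganov--Yao \cite{EY} for the Euler equations. Let $\gamma(z,t)=\int_0^\infty\varrho\,\xi\,d\varrho$, so that $\int\gamma\,dz\le C$. The vorticity equation gives
\[
\partial_t\gamma+\partial_z\int_0^\infty w_z\,\varrho\,\xi\,d\varrho=\lambda\partial_z^2\gamma-2\lambda\xi(0,z).
\]
In particular, $\lambda\int_0^T\!\int\xi(0,z)\,dz\,dt\le C$. From $\varrho\xi=\partial_zw_\varrho-\partial_\varrho w_z$ and $\dv w=0$ we get
\[
\int_0^\infty w_z\,\varrho\,\xi\,d\varrho=\frac12w_z(0,z)^2+\int_0^\infty\frac{w_\varrho^2}\varrho\,d\varrho+\partial_z\int_0^\infty w_zw_\varrho\,d\varrho .
\]
Multiply the equation for $\gamma$ by $f(z)=\tanh(z/L)$, where $L\ge1$, and integrate. Since $|f''|\le2f'/L$ and $f'\le1/L$,
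\[
|f''w_zw_\varrho|\le f'\,w_\varrho^2/\varrho+L^{-3}\varrho\,w_z^2 .
\]
It follows that
\[
\int_0^T\!\!\int f'(z)\,w_z(0,z,t)^2\,dz\,dt\le C\big(1+TL^{-3}+\lambda TL^{-2}\big).
\]
If $|Z(t)|\le L$ for all $t\le T$, the left side is at least $cT/L$, by \eqref{conc}. This is impossible when $L=c_3T$, with $c_3$ a small constant and $\lambda$ small. Hence $|Z(t_1)|>L$ for some $t_1\le T$. Since $|Z(0)|\le R_0+1$, we have $t_1>0$.

\step{Step IV: Rescaling.}
Put $\ell=2/L$, which is a constant multiple of $\lambda$, and put $\tau=\lambda\ell^2t_1\le C\ell^2$. The field
\[
u(x,t)=\frac1{\lambda\ell}\,w\Big(Z(t_1)e_3+\frac x\ell,\ t_1+\frac t{\lambda\ell^2}\Big),\qquad-\tau\le t\le0,
\]
solves \eqref{NS}. At time $-\tau$ its vorticity vanishes in $B_{3/2}$. Since $|w(y,0)|\le C|y|^{-3}$, we also have $|u(\cdot,-\tau)|\le C\ell$ in $B_1$.

For $t<-\tau$ set $u(\cdot,t)=u(\cdot,-\tau)$ and $\pi=-\frac12|u|^2$. This is a steady potential flow in $B_1$. The result is a Lipschitz solution in $Q_1$ with bounded pressure, so \eqref{LEI} holds with equality.

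By \eqref{Lq} and \eqref{rev},
\[
\|u\|_{L^p_tL^q_x(Q_1)}\le C\ell^{\frac2p+\frac3q-2}+C\ell\quad(q>1),\qquad
\|u\|_{L^p_xL^q_t(Q_1)}\le C\ell^{\frac2p+\frac3q-2}+C\ell\quad(1<p\le q).
\]
The case $q=1$ of (a), and the convergence in $L^1(Q_1)$, follow by H\"older's inequality.

Finally, test $\curl w(t_1)$ against $x^\perp$ times a cut-off function. By \eqref{conc}, its norm in $H^{-1}(B_{2R_0}(Z(t_1)e_3))$ is at least $c$. After rescaling,
\[
\E(1/2)\ge\|\omega(0)\|^2_{H^{-1}(B_{2R_0\ell})}\ge c(\lambda\ell)^{-2}\ell^3\ge c/\ell .
\]
Letting $\lambda\to0$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AD} D. Albritton and H. Dong, Regularity properties of passive scalars with rough divergence-free drifts, arXiv:2107.12511.

\bibitem{BS} P. Bella and M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

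\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CW} D. Chae and J. Wolf, On the Liouville type theorems for self-similar solutions to the Navier--Stokes equations, Arch. Ration. Mech. Anal. 225 (2017), 549--572.

\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, The role of the pressure in the partial regularity theory for weak solutions of the Navier--Stokes equations, Arch. Ration. Mech. Anal. 228 (2018), 237--277.

\bibitem{CP} Z.-M. Chen and W. G. Price, Blow-up rate estimates for weak solutions of the Navier--Stokes equations, Proc. R. Soc. Lond. A 457 (2001), 2625--2642.

\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, arXiv:2110.09079.

\bibitem{DW} H. Dong and K. Wang, Boundary $\varepsilon$-regularity criteria for the 3D Navier--Stokes equations, arXiv:1812.09973.

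\bibitem{EY} K. Egamberganov and Y. Yao, Growth estimates for axisymmetric Euler equations without swirl, arXiv:2512.13456.

\bibitem{FS} H. Feng and V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015), 89--123.

\bibitem{Gi} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{GP} C. Guevara and N. C. Phuc, Local energy bounds and $\epsilon$-regularity criteria for the 3D Navier--Stokes system, arXiv:1702.00449.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier--Stokes equations, Comm. Math. Phys. 273 (2007), 161--176.

\bibitem{HWZ} C. He, Y. Wang and D. Zhou, New $\varepsilon$-regularity criteria of suitable weak solutions of the 3D Navier--Stokes equations at one scale, arXiv:1709.01382.

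\bibitem{Kwon} H. Kwon, The role of the pressure in the regularity theory for the Navier--Stokes equations, J. Differential Equations 357 (2023), 1--31.

\bibitem{LWZ} S. Li, W. Wang and D. Zhou, Remarks on interior regularity criteria without pressure for the Navier--Stokes equations, arXiv:2305.00698.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{Sch} V. Scheffer, Hausdorff measure and the Navier--Stokes equations, Comm. Math. Phys. 55 (1977), 97--112.

\bibitem{SZ} G. Seregin and D. Zhou, Regularity of solutions to the Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$, arXiv:1802.03600.

\bibitem{TX} G. Tian and Z. Xin, Gradient estimation on Navier--Stokes equations, Comm. Anal. Geom. 7 (1999), 221--257.

\bibitem{Va} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1189--1204.

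\bibitem{WWZ} Y. Wang, G. Wu and D. Zhou, A $\varepsilon$-regularity criterion without pressure of suitable weak solutions to the Navier--Stokes equations at one scale, arXiv:1811.09927.

\bibitem{Wolf} J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier--Stokes equations, Ann. Univ. Ferrara 61 (2015), 149--171.

\bibitem{Zh} X. Zhang, Maximum principle for non-uniformly parabolic equations and applications, arXiv preprint, 2020.

\end{thebibliography}

\end{document}
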